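\documentclass[a4paper,11pt]{article}
\usepackage[small]{titlesec}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}_e}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\di}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Geometric means of convex bodies: a Brunn--Minkowski inequality in the plane and its failure in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For complex normed spaces, volume is log-concave along Calder\'on interpolation, and this one fact contains both the logarithmic Brunn--Minkowski inequality and the Blaschke--Santal\'o inequality. We determine when it has a real counterpart: a geometric mean of origin-symmetric convex bodies in $\R^n$ satisfying the Brunn--Minkowski inequality exists if and only if $n\le 2$. In the plane, this follows from a new polarization inequality for star bodies. In higher dimensions, the obstruction is that the logarithmic Brunn--Minkowski inequality does not extend from slabs to ellipsoids. The same example shows that the real polydisc lacks the strong (B)-property. We also obtain a logarithmic infinitesimal form of the Pr\'ekopa--Leindler inequality, and show that a natural strengthening of it is false.
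\end{abstract}

\section{Introduction}

Let $\K^n$ be the family of origin-symmetric convex bodies in $\R^n$. We write $|K|$, $h_K$, $\|\cdot\|_K$ and $K^\circ$ for the volume, support function, gauge and polar body of $K$, and $B^n$ for the Euclidean unit ball. The Brunn--Minkowski inequality says that the arithmetic mean of two bodies has volume at least $\sqrt{|K||L|}$. On $\K^n$ a smaller mean suffices. B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ} considered
\[
K\circ L=\big\{x\in\R^n:\ \langle x,\xi\rangle^2\le h_K(\xi)h_L(\xi)\ \text{ for every }\xi\in\R^n\big\}
\]
and conjectured the logarithmic Brunn--Minkowski inequality
\begin{equation}\label{eq:logBM}
|K\circ L|^2\ge |K||L|\qquad\text{for every }K,L\in\K^n,
\end{equation}
which they proved for $n=2$. A short planar proof is due to Xi \cite{Xi}, and a proof in every dimension appeared in a recent preprint of OpenAI \cite{OAI}. By \cite{Sar2,LMNZ}, inequality \eqref{eq:logBM} extends to all even log-concave measures, and it implies the (B)-conjecture and the dimensional Brunn--Minkowski conjecture. The latter was the motivation for the work of Armeniakos and Ulivelli \cite{AU}, which is our point of departure.

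A second basic inequality on $\K^n$ is the Blaschke--Santal\'o inequality
\begin{equation}\label{eq:BS}
|B^n|^2\ge |K||K^\circ|.
\end{equation}
It too has just been extended to all even log-concave measures \cite{WS}, as conjectured by Cordero-Erausquin \cite{C}. It reads like a Brunn--Minkowski inequality in which $B^n$ is the mean of $K$ and $K^\circ$. However, it does not follow from \eqref{eq:logBM}, because $K\circ K^\circ$ contains $B^n$ and is usually larger.

For unit balls of complex norms, the two inequalities have a common source. Using a theorem of Berndtsson \cite{Ber}, Cordero-Erausquin \cite{C} proved that the Calder\'on interpolation body satisfies
\begin{equation}\label{eq:complex}
\big|[K,L]_{1/2}\big|^2\ge|K||L|,
\end{equation}
and deduced \eqref{eq:BS} in this setting. Rotem \cite{Rot} observed that \eqref{eq:complex} gives \eqref{eq:logBM} as well. Real substitutes for complex interpolation were examined by Cordero-Erausquin and Klartag \cite{CK}, and V.~Milman and Rotem \cite{MR} constructed geometric means of real convex bodies for which the mean of $K$ and $K^\circ$ is the ball. With \eqref{eq:logBM} and the weighted form of \eqref{eq:BS} both available, one would like to know whether some such mean satisfies \eqref{eq:complex}. We answer this question in every dimension, and for all constructions at once.

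\paragraph{Geometric means.} We retain only three of the properties considered in \cite{MR}. A \emph{geometric mean} is a map $G:\K^n\times\K^n\to\K^n$ such that
\begin{itemize}
\item[(G1)] $G(K,L)\subset G(K',L')$ whenever $K\subset K'$ and $L\subset L'$;
\item[(G2)] $G(RK,RL)=R\,G(K,L)$ for every $R\in GL(n)$;
\item[(G3)] $G(K,K^\circ)=B^n$.
\end{itemize}
Every geometric mean is contained in $K\circ L$ (Lemma \ref{lem:cyl}). Hence the inequality
\begin{equation}\label{eq:G}
|G(K,L)|^2\ge|K||L|\qquad\text{for every }K,L\in\K^n
\end{equation}
implies both \eqref{eq:logBM} and \eqref{eq:BS}. We shall work with the following example. Let $\mathcal A(K,L)$ be the set of positive semi-definite symmetric matrices $A$ with $\langle Ax,y\rangle\le1$ for all $x\in K$ and $y\in L$, and put
\[
K\#L=\{z\in\R^n:\ \langle Az,z\rangle\le 1\ \text{ for every }A\in\mathcal A(K,L)\}.
\]
If only matrices of rank one are used, this formula gives $K\circ L$. Our main result is the following.

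\begin{theorem}\label{thm:main}
A geometric mean on $\K^n$ satisfying \eqref{eq:G} exists if and only if $n\le2$. More precisely:
\begin{itemize}
\item[(i)] The operation $\#$ is a geometric mean. For all $K,L\in\K^2$ and every measure $\mu$ on $\R^2$ with an even log-concave density,
\[
\mu(K\#L)^2\ge\mu(K)\mu(L).
\]
\item[(ii)] There is an absolute constant $c<1$ such that, for every $n\ge3$, there are unconditional bodies $K,L\in\K^n$ with
\[
|G(K,L)|^2\le c^{\,n}|K||L|\qquad\text{for every geometric mean }G.
\]
\end{itemize}
\end{theorem}
\noindent
Here, unconditional means invariant under the coordinate reflections. The loss in (ii) has the correct order, since $|K\#L|^2\ge4^{-n}|K||L|$ always (Proposition \ref{prop:lower}).

Part (i) rests on an inequality which needs no convexity. By a star body we mean a set $\{x:\|x\|_K\le1\}$ whose gauge is even, $1$-homogeneous, continuous, and positive away from the origin.

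\begin{theorem}\label{thm:polar}
Let $K,L,M\subset\R^2$ be star bodies such that
\begin{equation}\label{eq:polar}
\|x+y\|_M^2-\|x-y\|_M^2\le4\|x\|_K\|y\|_L\qquad\text{for every }x,y.
\end{equation}
Then $|M|^2\ge|K||L|$.
\end{theorem}
\noindent
For $M=B^2$ the left-hand side of \eqref{eq:polar} is $4\langle x,y\rangle$, and we recover \eqref{eq:BS}. The choice $M=K\circ L$ gives \eqref{eq:logBM}. We do not study the equality cases.

\paragraph{Slabs, ellipsoids and the strong (B)-property.} For a positive definite matrix $A$ let $E_A=\{x:\langle Ax,x\rangle\le1\}$. The matrix geometric mean
\[
A\#B=A^{1/2}\big(A^{-1/2}BA^{-1/2}\big)^{1/2}A^{1/2}
\]
is the unique positive definite solution $X$ of $XA^{-1}X=B$. Inequality \eqref{eq:logBM} concerns intersections of slabs whose widths are averaged geometrically. Its matrix version would concern intersections of ellipsoids averaged by $\#$.

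A related notion is the strong (B)-property of a measure $\mu$. It asks that $t\mapsto\mu(e^{t\Lambda}K)$ be log-concave for every diagonal matrix $\Lambda$ and every $K\in\K^n$. It holds for the standard Gaussian measure \cite{CFM} and for rotationally invariant log-concave measures \cite{CR2}, in particular for the uniform measure on a disc. For the uniform measures on cubes it is equivalent to \eqref{eq:logBM} \cite{Sar1}. The required log-concavity also holds whenever $\mu$ is log-concave and both $\mu$ and $K$ are unconditional \cite{CFM}. Even log-concave measures without the property were found in \cite{NT,CR1}, but we know of no earlier unconditional example.

\begin{theorem}\label{thm:counter}
\begin{itemize}
\item[(i)] There are positive definite $3\times3$ matrices $A_i,B_i$, $1\le i\le m$, such that $\bigcap_iE_{A_i}$ and $\bigcap_iE_{B_i}$ are unconditional and
\[
\Big|\bigcap_iE_{A_i\#B_i}\Big|^2<\Big|\bigcap_iE_{A_i}\Big|\,\Big|\bigcap_iE_{B_i}\Big|.
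\]
\item[(ii)] For some $N$, the uniform measure on the polydisc $(B^2)^N\subset\R^{2N}$ does not have the strong (B)-property.
\end{itemize}
\end{theorem}
\noindent
Thus the strong (B)-property passes from the interval to its powers, but not from the disc to its powers.

\paragraph{Infinitesimal forms.} The same distinction appears in the local inequalities. Let $K\in\K^n$ have smooth boundary, outer normal $\nu_K$ and second fundamental form ${\rm II}>0$. Let $\di\mu=e^{-u-V}\di x$, where $u,V$ are smooth, even and convex and $\nabla^2u>0$. On $\partial K$, $\mu$ denotes surface measure with the same weight, and ${\rm H}_\mu=\mathrm{tr}\,{\rm II}-\langle\nabla(u+V),\nu_K\rangle$. For a field $T$ of positive semi-definite matrices, set
\begin{align*}
{\rm P}_0(\rho)&=\int_{\partial K}\Big(\langle{\rm II}^{-1}\nabla_{\partial K}\rho,\nabla_{\partial K}\rho\rangle-{\rm H}_\mu\rho^2-\frac{\rho^2}{\langle x,\nu_K\rangle}\Big)\di\mu+\frac1{\mu(K)}\Big(\int_{\partial K}\rho\di\mu\Big)^2,\\
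{\rm BL}_T(\varphi)&=\int_K\Big(\langle(\nabla^2u+T)^{-1}\nabla\varphi,\nabla\varphi\rangle-\varphi^2\Big)\di\mu+\frac1{\mu(K)}\Big(\int_K\varphi\di\mu\Big)^2,\\
{\rm I}(\rho,\varphi)&=\int_{\partial K}\rho\varphi\di\mu-\frac1{\mu(K)}\int_{\partial K}\rho\di\mu\int_K\varphi\di\mu .
\end{align*}

\begin{theorem}\label{thm:inf}
Let $T=\nabla u\otimes\nabla u/\langle\nabla u,x\rangle$. For all smooth even functions $\rho$ on $\partial K$ and $\varphi$ on $\R^n$, the quantities ${\rm P}_0(\rho)$ and ${\rm BL}_T(\varphi)$ are non-negative and
\[
{\rm I}(\rho,\varphi)^2\le{\rm P}_0(\rho)\,{\rm BL}_T(\varphi).
\]
\end{theorem}
\noindent
For $V=0$, and with $T$ and $\rho^2/\langle x,\nu_K\rangle$ deleted, this is the multiplicative inequality of \cite[Theorem 1.1]{AU}. Symmetry therefore improves both factors. Brascamp--Lieb inequalities improved by a matrix with $Tx=\nabla u$ were singled out in \cite[Proposition 1.3]{CLR}, and related ones were proved under pinching assumptions in \cite{AKU}. Theorem \ref{thm:inf} provides one for every $u$ as above. We deduce it from \eqref{eq:logBM}, and it is the only one of our results that depends on \cite{OAI}.

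When $u$ is a function of a single quadratic form, Cordero-Erausquin and Rotem \cite{CR2} allow a matrix $T$ of full rank. Proposition \ref{prop:BLfail} shows that their inequality does not extend to sums of such functions.

\paragraph{Structure of the paper.} Section 2 contains the basic properties of geometric means and the planar results. The counterexamples are constructed in Section 3, where the proof of Theorem \ref{thm:main} is completed. Section 4 treats the infinitesimal inequalities.

\section{A polarization inequality in the plane}

We first record that every geometric mean is controlled by circumscribed elliptic cylinders.

\begin{lemma}\label{lem:cyl}
Let $G$ be a geometric mean on $\K^n$, let $\pi:\R^n\to\R^d$ be a linear surjection, and let $A,B$ be positive definite $d\times d$ matrices. If $\pi K\subset E_A$ and $\pi L\subset E_B$, then $\pi G(K,L)\subset E_{A\#B}$. In particular, $G(K,L)\subset K\circ L\subset\frac12(K+L)$.
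\end{lemma}
\begin{proof}
Suppose first that $d=n$. The equation $XA^{-1}X=B$ is preserved by congruences. By (G2) we may thus assume that $A\#B=\Id$. Then $B=A^{-1}$ and $E_B=E_A^\circ$, so (G3) gives $G(E_A,E_B)=E_{A\#B}$.

In general, (G2) lets us take $\pi$ to be the projection onto the first $d$ coordinates. If $K,L\subset rB^n$ and $\varepsilon>0$, then $K\subset\sqrt{1+\varepsilon r^2}\,E_{A\oplus\varepsilon\Id}$, and similarly for $L$. Hence
\[
G(K,L)\subset\sqrt{1+\varepsilon r^2}\,E_{(A\#B)\oplus\varepsilon\Id}.
\]
Now apply $\pi$ and let $\varepsilon\to0$. The last assertion follows from the case $d=1$ and the arithmetic--geometric mean inequality.
\end{proof}

\begin{lemma}\label{lem:sharp}
The operation $\#$ is a geometric mean on $\K^n$, and $M=K\#L$ satisfies \eqref{eq:polar}.
\end{lemma}
\begin{proof}
The set $\mathcal A=\mathcal A(K,L)$ is compact and contains a positive multiple of $\Id$. So $M\in\K^n$ and $\|z\|_M^2=\max_{A\in\mathcal A}\langle Az,z\rangle$. Properties (G1) and (G2) are immediate from the definition. If $L=K^\circ$, then $\Id\in\mathcal A$. Moreover, every $A\in\mathcal A$ then maps $K$ into itself, so its eigenvalues are at most $1$. This gives (G3).

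Given $x,y$, choose $A\in\mathcal A$ attaining the maximum for $z=x+y$. The left-hand side of \eqref{eq:polar} is at most
\[
\langle A(x+y),x+y\rangle-\langle A(x-y),x-y\rangle=4\langle Ax,y\rangle\le4\|x\|_K\|y\|_L.\qedhere
\]
\end{proof}

The next lemma is the core of the planar argument. Two points $x,y$ sweep out $K$ and $L$ at proportional rates of area. We scale them so that $x+y$ and $x-y$ sweep out $M$ at equal rates, in opposite senses. Write $Q_\pm=\{x\in\R^2:\pm x_1x_2\ge0\}$.

\begin{lemma}\label{lem:quadrant}
Let $K,L,M\subset\R^2$ be star bodies satisfying \eqref{eq:polar}, and suppose that $|M\cap Q_+|=|M\cap Q_-|$. Then
\[
\sqrt{|K\cap Q_+|\,|L\cap Q_+|}\le|M|/2 .
\]
\end{lemma}
\begin{proof}
Put $\mathsf K=|K\cap Q_+|$, $\mathsf L=|L\cap Q_+|$ and $\mathsf M=|M|/2$. The points of a star body with slope $x_2/x_1$ in an interval $J$ have total area $\int_J\|(1,s)\|^{-2}\di s$. We may therefore define increasing $C^1$ diffeomorphisms $a,b,m,j:(0,1)\to(0,\infty)$ by
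\begin{align*}
\int_0^{a(\sigma)}\frac{\di s}{\|(1,s)\|_K^2}&=\sigma\mathsf K,&
\int_0^{b(\sigma)}\frac{\di s}{\|(1,s)\|_L^2}&=\sigma\mathsf L,\\
\int_0^{m(\tau)}\frac{\di s}{\|(1,s)\|_M^2}&=\tau\mathsf M,&
\int_{-j(\tau)}^0\frac{\di s}{\|(1,s)\|_M^2}&=\tau\mathsf M .
\end{align*}
Their derivatives are
\begin{equation}\label{eq:der}
a'=\mathsf K\|(1,a)\|_K^2,\quad b'=\mathsf L\|(1,b)\|_L^2,\quad m'=\mathsf M\|(1,m)\|_M^2,\quad j'=\mathsf M\|(1,-j)\|_M^2 .
\end{equation}
For $\tau\in(0,1)$ define $\sigma=\sigma(\tau)$ by
\begin{equation}\label{eq:harm}
\frac1{a(\sigma)+j(\tau)}+\frac1{b(\sigma)+j(\tau)}=\frac2{m(\tau)+j(\tau)} .
\end{equation}
As a function of $\sigma$, the left-hand side has negative derivative and decreases from $2/j(\tau)$ to $0$. So $\sigma(\tau)$ is well defined and of class $C^1$. By \eqref{eq:harm}, $m(\tau)$ lies between $a(\sigma)$ and $b(\sigma)$. Consequently $\sigma(\tau)\to0$ as $\tau\to0$, and $\sigma(\tau)\to1$ as $\tau\to1$.

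Set $\alpha=a+j$ and $\beta=b+j$, so that \eqref{eq:harm} reads $m+j=2\alpha\beta/(\alpha+\beta)$. Differentiating in $\tau$ gives
\[
(\alpha+\beta)^2(m'+j')=2\beta^2(a'\sigma'+j')+2\alpha^2(b'\sigma'+j'),
\]
that is,
\begin{equation}\label{eq:sigma}
2(\beta^2a'+\alpha^2b')\,\sigma'=(\alpha+\beta)^2m'-(\alpha-\beta)^2j' .
\end{equation}
Consider $x=\beta(1,a)$ and $y=\alpha(1,b)$. We have $\beta a+\alpha b=2\alpha\beta-j(\alpha+\beta)=(\alpha+\beta)m$ and $\beta a-\alpha b=-j(\beta-\alpha)$. Hence
\[
x+y=(\alpha+\beta)(1,m),\qquad x-y=(\beta-\alpha)(1,-j).
\]
By \eqref{eq:der} and \eqref{eq:polar}, the right-hand side of \eqref{eq:sigma} equals
\[
\mathsf M\big(\|x+y\|_M^2-\|x-y\|_M^2\big)\le\frac{\mathsf M}{\sqrt{\mathsf K\mathsf L}}\,4\alpha\beta\sqrt{a'b'}\le\frac{\mathsf M}{\sqrt{\mathsf K\mathsf L}}\,2(\beta^2a'+\alpha^2b').
\]
Thus $\sigma'\le\mathsf M/\sqrt{\mathsf K\mathsf L}$, and integration over $(0,1)$ gives $1\le\mathsf M/\sqrt{\mathsf K\mathsf L}$.
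\end{proof}

It remains to choose the axes. Partitions into cones are a familiar device in proofs of \eqref{eq:BS}; see, for instance, Lehec \cite{Leh}.

\begin{proof}[Proof of Theorem \ref{thm:polar}]
For each angle $\theta$ there is a unique $\theta^*\in(\theta,\theta+\pi)$ such that the double cone $C_\theta$, formed by the lines with angle in $[\theta,\theta^*]$, contains half of the area of $M$. The map $\theta\mapsto\theta^*$ is continuous, and the cones $C_\theta$ and $C_{\theta^*}$ are complementary. The continuous function
\[
\theta\mapsto\frac{|K\cap C_\theta|}{|K|}-\frac{|L\cap C_\theta|}{|L|}
\]
therefore takes opposite values at $\theta$ and $\theta^*$, and so it has a zero.

Both the hypothesis and the conclusion are linearly invariant. We may thus assume that $Q_+$ contains half of $M$, and the same fraction $\kappa$ of $K$ and of $L$. Apply Lemma \ref{lem:quadrant} to $K,L,M$ and to their reflections in a coordinate axis. This gives $\kappa\sqrt{|K||L|}\le|M|/2$ and $(1-\kappa)\sqrt{|K||L|}\le|M|/2$, and we add the two inequalities.
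\end{proof}

The passage to log-concave measures follows Saroglou \cite{Sar2}.

\begin{corollary}\label{cor:weighted}
If $\mu$ has an even log-concave density on $\R^2$ and $K,L\in\K^2$, then $\mu(K\#L)^2\ge\mu(K)\mu(L)$.
\end{corollary}
\begin{proof}
Write the density as $e^{-W}$, with $W$ even, convex and lower semi-continuous, and let $C_r=\{W\le r\}$. Suppose that $K\cap C_r$ and $L\cap C_s$ have positive area. By (G1) and Lemma \ref{lem:cyl},
\[
(K\cap C_r)\#(L\cap C_s)\subset(K\#L)\cap C_{(r+s)/2}.
\]
Lemma \ref{lem:sharp} and Theorem \ref{thm:polar} now give $|(K\#L)\cap C_{(r+s)/2}|^2\ge|K\cap C_r||L\cap C_s|$, which is trivial for the remaining $r,s$. Since $\mu(K)=\int_\R e^{-r}|K\cap C_r|\di r$, the claim follows from the Pr\'ekopa--Leindler inequality on $\R$.
\end{proof}

\section{Intersections of ellipsoids}

Throughout this section $D=\mathrm{diag}(d_1,d_2,d_3)=\mathrm{diag}(2,1,\frac12)$. For a symmetric $3\times3$ matrix $C$, let $\widehat C$ be the matrix with entries
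\[
\widehat C_{jk}=S_{jk}C_{jk},\qquad S_{jk}=\frac{2d_jd_k}{d_j^2+d_k^2}.
\]
We abbreviate $C[x]=\langle Cx,x\rangle$.

\begin{lemma}\label{lem:lin}
As $\varepsilon\to0$,
\[
\big(D^{-1}(\Id+\varepsilon C)D^{-1}\big)\,\#\,\big(D(\Id+\varepsilon C)D\big)=\Id+\varepsilon\widehat C+O(\varepsilon^2).
\]
\end{lemma}
\begin{proof}
The mean is smooth in $\varepsilon$ and equals $\Id$ at $\varepsilon=0$. Write it as $X=\Id+\varepsilon Y+O(\varepsilon^2)$. The terms of first order in $XD(\Id+\varepsilon C)^{-1}DX=D(\Id+\varepsilon C)D$ give $YD^2+D^2Y=2DCD$. Hence $Y=\widehat C$.
\end{proof}

We have $S_{jj}=1$, $S_{12}=S_{23}=\frac45$ and $S_{13}=\frac8{17}$. The construction exploits the fact that
\begin{equation}\label{eq:cut}
S_{12}+S_{23}-S_{13}=\frac{96}{85}>1=\max_{\epsilon\in\{\pm1\}^3}(\epsilon_1\epsilon_2+\epsilon_2\epsilon_3-\epsilon_1\epsilon_3).
\end{equation}
In other words, $S$ violates a triangle inequality of the cut polytope \cite{DL}, so it is not an average of sign matrices $(\epsilon_j\epsilon_k)$. On the other hand, it is an average of phase matrices $(d_j^{\,is}d_k^{-is})$, because $1/\cosh$ is a characteristic function. This is the point where the real and the complex problems differ.

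\begin{lemma}\label{lem:forms}
There are symmetric $3\times3$ matrices $C_1,\dots,C_m$ such that $\max_iC_i[x]$ is an unconditional function and
\begin{equation}\label{eq:forms}
\int_{\sph^2}\max_i\widehat C_i[x]\di x>\int_{\sph^2}\max_iC_i[x]\di x .
\end{equation}
\end{lemma}
\begin{proof}
For $v\in\sph^2$ and $\delta>0$ let $C_v=P_v+\delta N_v$, where
\begin{align*}
P_v[x]&=2\sum_jv_j^2x_j^2-\Big(\sum_jv_j^4\Big)\sum_jx_j^2,\\
N_v[x]&=v_1v_2v_3\,(v_3x_1x_2+v_1x_2x_3-v_2x_1x_3).
\end{align*}
Fix $x\in\sph^2$, and put $p(x)=\sum_jx_j^4$ and $q(x)=(x_1x_2x_3)^2$. Then $P_v[x]=p(x)-\sum_j(x_j^2-v_j^2)^2$, so
\begin{equation}\label{eq:penalty}
\frac{\max_vC_v[x]-p(x)}{\delta}=\max_{v\in\sph^2}\Big\{N_v[x]-\frac1\delta\sum_j(x_j^2-v_j^2)^2\Big\}.
\end{equation}
The right-hand side is bounded uniformly in $x$ and $\delta$. By compactness, as $\delta\to0$ it converges to the maximum of $N_v[x]$ over the points $v=(\epsilon_jx_j)_j$, $\epsilon\in\{\pm1\}^3$. At such a point, $N_v[x]=q(x)(\epsilon_1\epsilon_2+\epsilon_2\epsilon_3-\epsilon_1\epsilon_3)$. The limit of \eqref{eq:penalty} is therefore $q(x)$.

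Since $P_v$ is diagonal, $\widehat P_v=P_v$. Choosing $v=x$ and using \eqref{eq:cut}, we get
\[
\frac{\max_v\widehat C_v[x]-p(x)}{\delta}\ge\widehat N_x[x]=\frac{96}{85}\,q(x)\qquad\text{for every }\delta>0 .
\]
By dominated convergence, $\int_{\sph^2}\max_v\widehat C_v[x]\di x>\int_{\sph^2}\max_vC_v[x]\di x$ for some $\delta>0$, which we fix. By uniform continuity, the strict inequality persists when $v$ is restricted to a sufficiently fine finite subset of $\sph^2$. We take this subset invariant under coordinate reflections. For such a reflection $R$ one has $C_v[Rx]=C_{Rv}[x]$, so the resulting maximum is unconditional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}(i)]
Take the matrices of Lemma \ref{lem:forms}. For small $\varepsilon>0$ set
\[
M=\bigcap_iE_{\Id+\varepsilon C_i},\qquad A_i=D^{-1}(\Id+\varepsilon C_i)D^{-1},\qquad B_i=D(\Id+\varepsilon C_i)D .
\]
The bodies $\bigcap_iE_{A_i}=DM$ and $\bigcap_iE_{B_i}=D^{-1}M$ are unconditional. Both have volume $|M|$, because $\det D=1$. In polar coordinates,
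\[
|M|=\frac13\int_{\sph^2}\big(1+\varepsilon\max_iC_i[x]\big)^{-3/2}\di x=|B^3|-\frac\varepsilon2\int_{\sph^2}\max_iC_i[x]\di x+O(\varepsilon^2).
\]
By Lemma \ref{lem:lin}, the same computation gives
\[
\Big|\bigcap_iE_{A_i\#B_i}\Big|=|B^3|-\frac\varepsilon2\int_{\sph^2}\max_i\widehat C_i[x]\di x+O(\varepsilon^2).
\]
By \eqref{eq:forms}, this is less than $|M|$ when $\varepsilon$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) is Lemma \ref{lem:sharp} together with Corollary \ref{cor:weighted}. For $n=1$ we have $[-a,a]\#[-b,b]=[-\sqrt{ab},\sqrt{ab}]$, so \eqref{eq:G} holds with equality.

For (ii), let $K_0=\bigcap_iE_{A_i}$, $L_0=\bigcap_iE_{B_i}$ and $M_0=\bigcap_iE_{A_i\#B_i}$ be as in Theorem \ref{thm:counter}(i), and let $c_0=|M_0|^2/(|K_0||L_0|)<1$. Write $n=3k+l$ with $0\le l\le2$, and take
\[
K=K_0^k\times[-1,1]^l,\qquad L=L_0^k\times[-1,1]^l.
\]
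Applying Lemma \ref{lem:cyl} to the projection onto each factor, we find $G(K,L)\subset M_0^k\times[-1,1]^l$ for every geometric mean $G$. Thus $|G(K,L)|^2\le c_0^k|K||L|$. Since $k\ge n/5$, we may take $c=c_0^{1/5}$.
\end{proof}

For the remaining counterexamples we join $A_i$ to $B_i$ by a path. By simultaneous diagonalization, there are $R_i\in GL(3)$ and diagonal matrices $X_i$ such that
\begin{equation}\label{eq:geod}
A_i(t)=R_i^{\top}e^{tX_i}R_i
\end{equation}
satisfies $A_i(-1)=A_i$ and $A_i(1)=B_i$. Then $A_i(0)=A_i\#B_i$. With $\ell(t)=\log|\bigcap_iE_{A_i(t)}|$, part (i) of Theorem \ref{thm:counter} says that
\begin{equation}\label{eq:eta}
\eta:=\ell(1)+\ell(-1)-2\ell(0)>0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:counter}(ii)]
We pass to a short piece of the path, on which each ellipsoid can be replaced by cylinders over ellipses. Let $h=1/k$ with $k$ a large integer. We have
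\[
\eta=\sum_{|p|<k}(k-|p|)\big(\ell(ph+h)+\ell(ph-h)-2\ell(ph)\big),\qquad\sum_{|p|<k}(k-|p|)=k^2 .
\]
Hence there is $t\in(-1,1)$ with
\begin{equation}\label{eq:second}
\ell(t+h)+\ell(t-h)-2\ell(t)\ge\eta h^2 .
\end{equation}

Fix $i$, write $X=X_i$, and use the coordinates $e^{tX/2}R_ix$. In these coordinates $E_{A_i(t)}$ is $B^3$, and $E_{A_i(t\pm h)}$ is $E_{\exp(\pm hX)}$. For a unit vector $\xi$, choose a two-dimensional subspace $F$ containing $\xi$ and $X\xi$, and let $\Pi$ be the orthogonal projection onto $F$. The ellipses $\Pi E_{\exp(\pm hX)}\subset F$ have squared support functions given by
\[
Y_\pm=\Pi e^{\mp hX}|_F=\Id\mp h\,\Pi X|_F+\tfrac{h^2}2\,\Pi X^2|_F+O(h^3).
\]
Since $\#$ commutes with inversion, the geometric mean of these two ellipses has squared support function given by $Y_+\#Y_-$. Expanding the equation that defines this matrix, we obtain
\[
Y_+\#Y_-=\Id+\tfrac{h^2}2\big(\Pi X^2|_F-(\Pi X|_F)^2\big)+O(h^3).
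\]
The error terms depend only on $X$. Because $X\xi\in F$, it follows that $(Y_+\#Y_-)[\xi]=1+O(h^3)$.

Join the two ellipses by a path as in \eqref{eq:geod}, with parameter $s\in[-1,1]$, and let $Z_{i,\xi}(s)\subset\R^3$ be the preimages under $\Pi$. Then $Z_{i,\xi}(\pm1)\supset E_{A_i(t\pm h)}$, while $Z_{i,\xi}(0)$ lies in the slab $|\langle\cdot,\xi\rangle|\le1+O(h^3)$. Let $\xi$ run through a finite $h^2$-net of $\sph^2$. The intersection of these slabs is then contained in $(1+O(h^3))E_{A_i(t)}$. In the original coordinates, the bodies $Z(s)=\bigcap_{i,\xi}Z_{i,\xi}(s)$ therefore satisfy
\[
\log|Z(\pm1)|\ge\ell(t\pm h),\qquad\log|Z(0)|\le\ell(t)+O(h^3).
\]
By \eqref{eq:second}, $|Z(0)|^2<|Z(1)||Z(-1)|$ once $k$ is large.

Each of the finitely many cylinders, say $N$ in all, has the form
\[
\{x:\ e^{-2s\lambda}f(x)^2+e^{-2s\lambda'}g(x)^2\le1\}
\]
with linear functionals $f,g$. These $2N$ functionals define a linear map $J:\R^3\to\R^{2N}$, which is injective because $Z(0)$ is bounded. Let $H=J(\R^3)$ and $U=(B^2)^N$, and let $\Lambda$ be the diagonal matrix formed by the numbers $\lambda,\lambda'$. Then $JZ(s)=H\cap e^{s\Lambda}U$.

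Finally, let $K_r$ be the $r$-neighbourhood of $H$, intersected with a centered ball containing $e^{s\Lambda}U$ for all $|s|\le1$. As $r\to0$,
\[
\frac{|U\cap e^{-s\Lambda}K_r|}{|rB^{2N-3}|}=e^{-s\,\mathrm{tr}\Lambda}\,\frac{|K_r\cap e^{s\Lambda}U|}{|rB^{2N-3}|}\longrightarrow e^{-s\,\mathrm{tr}\Lambda}\,\mathrm{vol}_3(JZ(s)).
\]
So $s\mapsto|U\cap e^{-s\Lambda}K_r|$ is not log-concave when $r$ is small.
\end{proof}

We close the section by checking that the loss for $\#$ is at most exponential.

\begin{proposition}\label{prop:lower}
For all $K,L\in\K^n$ one has $|K\#L|^2\ge4^{-n}|K||L|$.
\end{proposition}
\begin{proof}
The set $K_{\mathbb C}=\{x+iy:\ x\cos t+y\sin t\in K\text{ for all }t\}$ is the unit ball of a complex norm. It is invariant under conjugation, and $2^{-1/2}(K\times K)\subset K_{\mathbb C}\subset K\times K$. By \eqref{eq:complex}, the body $C=[K_{\mathbb C},L_{\mathbb C}]_{1/2}$ has volume at least $2^{-n}|K||L|$.

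Let $A\in\mathcal A(K,L)$. The complex bilinear form $\sum A_{jk}z_jw_k$ has real part, and hence modulus, at most $2$ on $K_{\mathbb C}\times L_{\mathbb C}$ and on $L_{\mathbb C}\times K_{\mathbb C}$. By Calder\'on's bilinear interpolation theorem \cite{Cal}, the same bound holds on $C\times C$. Taking $w=\bar z$ gives $A[x]+A[y]\le2$ for $x+iy\in C$. Thus $C\subset\sqrt2\,\big((K\#L)\times(K\#L)\big)$ and $|C|\le2^n|K\#L|^2$.
\end{proof}

\section{Infinitesimal forms}

As in \cite[Section 2]{AU}, we differentiate a concavity principle in which the body and the potential move together. The new ingredient is a free function $\theta$, which rescales the slopes of the tangent planes of $u$. We use \eqref{eq:logBM} in its weighted form \cite{OAI,Sar2}: if $\di\omega=e^{-V}\di x$ with $V$ even and convex, then
\begin{equation}\label{eq:wlog}
\omega(K\circ L)^2\ge\omega(K)\,\omega(L)\qquad\text{for all }K,L\in\K^n .
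\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:inf}]
Write $\rho=(fh_K)(\nu_K)$ with $f$ smooth and even on $\sph^{n-1}$. For small $|t|$, the function $h_Ke^{tf}$ is the support function of a smooth body $K_t\in\K^n$. Given a smooth even function $\theta$ on $\R^n$, define
\begin{align*}
c_t(z)&=\langle z,\nabla u(z)\rangle-u(z)+t\big(\varphi(z)-\theta(z)\langle z,\nabla u(z)\rangle\big),\\
u_t(x)&=\max_{z\in2K}\big\{e^{-t\theta(z)}\langle x,\nabla u(z)\rangle-c_t(z)\big\}.
\end{align*}
The function $u_t$ is even and convex. Put $M(r,t)=\{x\in K_t:u_t(x)\le r\}$ and
\[
\mathcal Z(t)=\int_{K_t}e^{-u_t}\di\omega=\int_\R e^{-r}\omega(M(r,t))\di r .
\]

Suppose that $M(r,t)$ and $M(s,-t)$ have positive measure. The support function of $M(r,t)$ is at most $h_Ke^{tf}$, and its value at $\nabla u(z)$ is at most $e^{t\theta(z)}(r+c_t(z))$. Hence every $x\in M(r,t)\circ M(s,-t)$ belongs to $K$ and satisfies
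\[
\langle x,\nabla u(z)\rangle\le\sqrt{(r+c_t(z))(s+c_{-t}(z))}\le\frac{r+s}2+c_0(z)\qquad\text{for all }z\in2K .
\]
That is, $M(r,t)\circ M(s,-t)\subset M(\frac{r+s}2,0)$. By \eqref{eq:wlog} and the Pr\'ekopa--Leindler inequality,
\begin{equation}\label{eq:Z}
\mathcal Z(t)\mathcal Z(-t)\le\mathcal Z(0)^2 .
\end{equation}

We now differentiate, with dots denoting derivatives at $t=0$. For $t=0$ the expression maximized in $u_t$ is $u(z)+\langle\nabla u(z),x-z\rangle$. For $x$ near $K$, its only maximum point is $z=x$, where its Hessian in $z$ is $-\nabla^2u(x)$. So $u_t(x)$ is smooth near $K\times\{0\}$, and $u_0=u$ there. The $t$-derivative of the same expression at $t=0$ is $-\theta(z)\langle x-z,\nabla u(z)\rangle-\varphi(z)$, whose gradient in $z$ at $z=x$ is $\theta\nabla u-\nabla\varphi$. Consequently,
\begin{equation}\label{eq:uu}
\dot u=-\varphi,\qquad\ddot u=\theta^2\langle x,\nabla u\rangle+\big\langle(\nabla^2u)^{-1}(\nabla\varphi-\theta\nabla u),\nabla\varphi-\theta\nabla u\big\rangle .
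\end{equation}
The standard formulas for shape derivatives (see \cite{KM} or \cite[Section 2]{AU}) give
\begin{align*}
\dot{\mathcal Z}&=\int_K\varphi\di\mu+\int_{\partial K}\rho\di\mu,\\
\ddot{\mathcal Z}&=\int_K(\varphi^2-\ddot u)\di\mu+\int_{\partial K}\Big(2\rho\varphi+{\rm H}_\mu\rho^2-\langle{\rm II}^{-1}\nabla_{\partial K}\rho,\nabla_{\partial K}\rho\rangle+\frac{\rho^2}{\langle x,\nu_K\rangle}\Big)\di\mu ,
\end{align*}
where the last term comes from the second derivative $f^2h_K$ of the support function. By \eqref{eq:Z} we have $\ddot{\mathcal Z}\le\dot{\mathcal Z}^2/\mu(K)$, which rearranges to
\begin{equation}\label{eq:mean}
2\,{\rm I}(\rho,\varphi)\le{\rm P}_0(\rho)+\int_K(\ddot u-\varphi^2)\di\mu+\frac1{\mu(K)}\Big(\int_K\varphi\di\mu\Big)^2 .
\end{equation}

It remains to choose $\theta$. Let $w=(\nabla^2u)^{-1}\nabla u$ and $d=\langle x+w,\nabla u\rangle$, which is positive for $x\ne0$. Take $\theta=\langle w,\nabla\varphi\rangle/(d+\delta)$ with $\delta>0$. As $\delta\to0$, the function $\ddot u$ in \eqref{eq:uu} stays bounded and, for $x\neq0$, converges to
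\[
\langle(\nabla^2u)^{-1}\nabla\varphi,\nabla\varphi\rangle-\frac{\langle w,\nabla\varphi\rangle^2}{d}=\langle(\nabla^2u+T)^{-1}\nabla\varphi,\nabla\varphi\rangle ,
\]
by the Sherman--Morrison formula. So \eqref{eq:mean} yields $2\,{\rm I}(\rho,\varphi)\le{\rm P}_0(\rho)+{\rm BL}_T(\varphi)$. Replacing $(\rho,\varphi)$ by $(a\rho,b\varphi)$, we see that $a^2{\rm P}_0(\rho)-2ab\,{\rm I}(\rho,\varphi)+b^2{\rm BL}_T(\varphi)\ge0$ for all $a,b\in\R$. This is the assertion.
\end{proof}

For $u=A[x]^k$, the inequality of Cordero-Erausquin and Rotem \cite{CR2} states that
\begin{equation}\label{eq:CR}
\mathrm{Var}_\mu(\varphi)\le\int_{\R^n}\langle(\nabla^2u+T)^{-1}\nabla\varphi,\nabla\varphi\rangle\di\mu\qquad\text{for even }\varphi,
\end{equation}
where $\mu$ is the probability measure with density proportional to $e^{-u}$ and $T=2kA[x]^{k-1}A$. Our last result shows that these improvements cannot be added.

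\begin{proposition}\label{prop:BLfail}
There are positive definite $3\times3$ matrices $A_i$, an integer $k\ge2$ and an even polynomial $\varphi$ for which \eqref{eq:CR} fails with
\[
u=\sum_iA_i[x]^k,\qquad T=\sum_i2kA_i[x]^{k-1}A_i .
\]
\end{proposition}
\begin{proof}
Use the paths \eqref{eq:geod}, and put $q_i=A_i(t)[x]$, $p_i=q_i^k$ and $u_t=\sum_ip_i$. By dominated convergence, $\log\int e^{-u_t}\di x\to\ell(t)$ as $k\to\infty$. By \eqref{eq:eta}, for large $k$ this function of $t$ is not concave. Fix such a $k$ and a time $t$ at which its second derivative is positive. With dots now denoting derivatives at this time, and $u=u_t$, this means that
\[
\mathrm{Var}_\mu(\dot u)>\int\ddot u\di\mu .
\]
Write $A_i$ for $A_i(t)$, and set
\[
H_i=4kq_i^{k-1}A_i+4k(k-1)q_i^{k-2}A_ix\otimes A_ix,\qquad\xi_i=\tfrac12A_i^{-1}\dot A_ix .
\]
Then $\sum_iH_i=\nabla^2u+T$. Direct differentiation, together with $\ddot A_i=\dot A_iA_i^{-1}\dot A_i$, gives $\nabla\dot p_i=H_i\xi_i$ and $\ddot p_i=\langle H_i\xi_i,\xi_i\rangle$. By the Cauchy--Schwarz inequality, for $x\neq0$,
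\[
\langle(\nabla^2u+T)^{-1}\nabla\dot u,\nabla\dot u\rangle\le\sum_i\langle H_i\xi_i,\xi_i\rangle=\ddot u .
\]
Hence \eqref{eq:CR} fails for $\varphi=\dot u$.
\end{proof}

\end{document}
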